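\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dvh}{\operatorname{div}_h}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\allowdisplaybreaks

\title{A short proof of the hydrostatic approximation limit of viscous compressible flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Titi showed that viscous isothermal compressible flows in a thin channel exist for a time independent of the aspect ratio, and that they converge to a solution of the compressible primitive equations as this ratio tends to zero. We give a short, self-contained proof of their theorem and of their convergence rates, under the same hypotheses and in the same norms. All the uniform bounds come from one energy inequality, in a norm that contains a time derivative with a weight adapted to the initial data. No integral formula for the vertical velocity is needed, and no separate argument for the time derivatives. As a by-product, the higher estimates and the rates hold on a time interval that depends only on the basic energy.
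\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The hydrostatic limit of compressible flows}

Large-scale atmospheric motions are much wider than they are deep, and in modelling them one usually replaces the balance of vertical momentum by the hydrostatic balance. This leads to the compressible primitive equations. Liu and Titi \cite{LT} justified the approximation for viscous isothermal flows. The purpose of this paper is to simplify their proof.

Let $\eps\in(0,1)$ be the aspect ratio, $\sigma_\eps$ the logarithm of the density, and $u_\eps=(v_\eps,w_\eps)\in\mathbb R^2\times\mathbb R$ the rescaled velocity. The system studied in \cite{LT} is
\begin{equation}\label{CF}
\begin{cases}
\dt\sigma_\eps+u_\eps\cdot\nabla\sigma_\eps+\dv u_\eps=0,\\
\dt v_\eps+u_\eps\cdot\nabla v_\eps+\nabla_h\sigma_\eps=\Delta v_\eps,\\
\eps^2(\dt w_\eps+u_\eps\cdot\nabla w_\eps)+\dz\sigma_\eps=\eps^2\Delta w_\eps,
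\end{cases}
\end{equation}
on the torus $2\mathbb T^3=(\mathbb R/2\mathbb Z)^3$, with the symmetry
\begin{equation}\tag{SYM}\label{SYM}
\text{$\sigma_\eps$ and $v_\eps$ even in $z$,}\qquad \text{$w_\eps$ odd in $z$.}
\end{equation}
Restricted to $0<z<1$, a solution describes a flow between impenetrable, stress-free walls. Setting $\eps=0$ gives the compressible primitive equations for $\sigma_p$ and $u_p=(v_p,w_p)$, with the same symmetry:
\begin{equation}\label{CPE}
\begin{cases}
\dt\sigma_p+u_p\cdot\nabla\sigma_p+\dv u_p=0,\\
\dt v_p+u_p\cdot\nabla v_p+\nabla_h\sigma_p=\Delta v_p,\\
\dz\sigma_p=0.
\end{cases}
\end{equation}

\bigskip

We first recall some earlier work. For incompressible flows, the hydrostatic limit was proved in a weak sense by Az\'erad and Guill\'en \cite{AG} and with a rate by Li and Titi \cite{LiT}. A proof by maximal regularity is given in \cite{FGH}. For the compressible primitive equations, see \cite{ENS} for a formal derivation and \cite{LTloc,HIRZ} for strong solutions.

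For compressible flows, Gao, Ne\v{c}asov\'a and Tang \cite{GNT} treated the limit when the density does not depend on $z$. Densities that depend on $z$, and with them fast vertical acoustic waves, were admitted in \cite{LT}. Lin and Liu \cite{LL} recently followed the method of \cite{LT} in a combined limit of small Mach number and small aspect ratio. We know of no other proof of the theorems of \cite{LT}.

\bigskip

The difficulty is that the last equation in \eqref{CF} controls only $\eps w_\eps$, while the transport terms contain $w_\eps$ itself. The missing bound has to come from the continuity equation, and this requires a uniform bound on $\dt\sigma_\eps$. Liu and Titi obtained it from a strongly damped wave equation for the density. For the system linearized at rest, this equation is
\[
\dt(\dt\sigma-\Delta\sigma)-\Delta_h\sigma-\eps^{-2}\dz^2\sigma=0 .
\]
They test it with $\dt\sigma$ and $\dt\sigma-\Delta\sigma$, and they test the momentum equations with the heat operator applied to the velocity. We keep this equation and these multipliers, as well as their use of vertical averages and of interpolation for the rates. The simplification comes from three observations.

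\emph{The vertical velocity need not be solved for.} In \cite{LT}, and again in \cite{LL}, the continuity equation is integrated in $z$ with the density as integrating factor. The resulting formula for $w_\eps$ is differentiated up to four times in \cite{LT}. However, the term that calls for the integrating factor is
\[
w_\eps\,\dz\sigma_\eps=(\eps w_\eps)(\eps^{-1}\dz\sigma_\eps),
\]
and the energy already controls both factors. (The same splitting is applied in \cite{LT} to a source term of the wave equation.) So the continuity equation gives $\dz w_\eps$ directly, and Poincar\'e's inequality gives $w_\eps$.

\emph{The time derivatives need no estimate of their own.} In \cite{LT} the energy estimates are carried out in $L^2$, then in $H^2$, and then for the equations differentiated in time. Here they are carried out once, in the norm
\[
\bigl(\|f\|_{H^2}^2+\lambda^2\|\dt f\|_{L^2}^2\bigr)^{1/2},
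\]
which obeys the product and transport inequalities of $H^2$ uniformly in $\lambda$. We choose $\lambda$ so small that the time derivatives contribute at most a constant to the initial energy. One inequality then proves both parts of the theorem, although the first part assumes no uniform bound on the higher energy. Weighted time derivatives are familiar in singular limits, see for instance \cite{CJS}, where the weights are built from the small parameters. Here the weight is read off from the data.

\emph{For the rates, the error in the vertical velocity should be measured in $H^{-1}$.} In that norm it is bounded by $\eps$ and the $L^2$ errors of the other unknowns. The only delicate term in the error estimate is then handled by duality in one line.

\bigskip

Section \ref{sec:prelim} fixes the notation, and section \ref{sec:thms} states the theorems. Section \ref{sec:uniform} proves the uniform estimates and constructs the solution. The limit is taken in section \ref{sec:limit}, and the rates are derived in section \ref{sec:rates}. No result of \cite{LT} and no local existence theorem for \eqref{CF} or \eqref{CPE} is used.

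\subsection{Preliminaries}\label{sec:prelim}

The subscript $h$ refers to the horizontal variables $x,y$. Spatial integrals and norms are taken over $2\mathbb T^3$. We put $\Lambda:=1-\Delta$ and $\|f\|_{H^s}:=\|\Lambda^{s/2}f\|_{L^2}$, and $\|f,h\|$ denotes the norm of the pair $(f,h)$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ for $A\lesssim B\lesssim A$. Except in section \ref{sec:rates}, these constants are absolute.

Sobolev embedding, H\"older's inequality and, for $s=-1$, duality give
\begin{equation}\label{sob}
\begin{gathered}
\|fh\|_{H^s}\lesssim\|f\|_{H^2}\|h\|_{H^s}\quad(s=-1,0,1,2),\\
\|f\|_{L^\infty}\lesssim\|f\|_{H^2},\qquad
\|fh\|_{L^2}\lesssim\|f\|_{H^1}\|h\|_{H^1}.
\end{gathered}
\end{equation}
Let $\overline f:=\frac12\int_{-1}^1f\,dz$ and $\widetilde f:=f-\overline f$. Fourier series show that
\begin{equation}\label{poincare}
\|\widetilde f\|_{H^s}\le\|f\|_{H^s},\qquad
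\|\widetilde f\|_{H^s}\le\|\dz f\|_{H^s}\qquad(s\in\mathbb R).
\end{equation}
Note that $\widetilde f=f$ if $f$ is odd in $z$. We also use the Aubin--Lions lemma \cite[Corollary 4]{Simon} in the following form: for $s\ge0$, a family that is bounded in $L^\infty(0,T;H^{s+1})$, and whose time derivatives are bounded in $L^2(0,T;L^2)$, is relatively compact in $C([0,T];H^s)$.

From now on we drop the subscript $\eps$ from the unknowns when no confusion can arise. Set
\[
U:=(v,\eps w),\qquad \nabla_\eps:=(\nabla_h,\eps^{-1}\dz),\qquad q:=\nabla_\eps\sigma,
\]
so that
\begin{equation}\label{scaling}
u\cdot\nabla=U\cdot\nabla_\eps,\qquad \dv u=\nabla_\eps\cdot U .
\end{equation}
The energy and dissipation functionals of \cite{LT} are
\begin{align*}
E&:=\|U\|_{H^3}+\|\dt\sigma,q\|_{H^2}+\|\sigma\|_{H^4}+\|w,\dz w\|_{H^2},\\
D&:=\|\dt U\|_{H^2}+\|U\|_{H^4}+\|\dt\sigma,q\|_{H^3}+\|w,\dz w\|_{H^3},\\
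E_1&:=\|\dt U\|_{H^1}+\|\dt^2\sigma,\dt q\|_{L^2}+\|\dt\sigma\|_{H^2}+\|\dt w,\dz\dt w\|_{L^2},\\
D_1&:=\|\dt^2U\|_{L^2}+\|\dt U\|_{H^2}+\|\dt^2\sigma,\dt q\|_{H^1}+\|\dt w,\dz\dt w\|_{H^1}.
\end{align*}

\subsection{Main theorems}\label{sec:thms}

We prescribe initial data satisfying \eqref{SYM},
\begin{equation}\label{data}
(\sigma_\eps,u_\eps)|_{t=0}=(\sigma_{0,\eps},u_{0,\eps})\in H^4\times H^3 .
\end{equation}
The equations determine the initial values $\dt\sigma\in H^2$, $\dt u\in H^1$ and $\dt^2\sigma\in L^2$. Thus $E(0)$ and $E_1(0)$ are finite for each $\eps$. The hypotheses written $E(0)<\infty$ and $E_1(0)<\infty$ in \cite{LT} mean that these numbers are bounded independently of $\eps$, and we give the bounds names. We abbreviate $L^r(0,T^*;H^s)$ to $L^rH^s$.

\begin{thm}[Hydrostatic approximation]\label{thm:main}
There are absolute constants $c,C>0$ with the following property. Assume that $E(0)\le M$ for all $\eps$, and let $T^*:=c(1+M)^{-6}$. Then \eqref{CF}, \eqref{data} has a unique solution in $L^\infty H^3$. It satisfies \eqref{SYM} and
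\begin{align}
\sup_{0\le t\le T^*}E^2+\int_0^{T^*}D^2\,dt&\le C(1+M)^4,\label{bound0}\\
\sup_{0\le t\le T^*}E_1^2+\int_0^{T^*}D_1^2\,dt&\le C(1+M)^4\,(1+E_1(0))^2.\label{bound1}
\end{align}
In particular, \eqref{bound1} is uniform in $\eps$ whenever $E_1(0)$ is bounded.

Moreover, every sequence $\eps\to0^+$ has a subsequence along which
\begin{align*}
\sigma_\eps&\to\sigma_p&&\text{in $C([0,T^*];H^3)$ and weak-$*$ in $L^\infty H^4$},\\
v_\eps&\to v_p&&\text{in $C([0,T^*];H^2)$ and weak-$*$ in $L^\infty H^3$},\\
(v_\eps,\dt v_\eps)&\to(v_p,\dt v_p)&&\text{weakly in $L^2H^4\times L^2H^2$},\\
(\dt\sigma_\eps,w_\eps,\dz w_\eps)&\to(\dt\sigma_p,w_p,\dz w_p)&&\text{weak-$*$ in $L^\infty H^2$, weakly in $L^2H^3$}.
\end{align*}
The limits belong to the spaces indicated, and $(\sigma_p,v_p,w_p)$ solves \eqref{CPE}.
\end{thm}

For well-prepared data the convergence is quantitative.

\begin{thm}[Rates of convergence]\label{thm:rate}
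Let $(\sigma_p,v_p,w_p)$ be a limit given by Theorem \ref{thm:main}. Assume in addition that $E_1(0)\le M_1$ and
\begin{equation}\label{WP}
\|\sigma_{0,\eps}-\sigma_p(0),\,v_{0,\eps}-v_p(0)\|_{L^2}\le M_2\,\eps .
\end{equation}
Then, with $C_2$ depending only on $M$, $M_1$ and $M_2$,
\begin{gather}
\|\sigma_\eps-\sigma_p,\,v_\eps-v_p\|_{L^\infty L^2}+\|v_\eps-v_p\|_{L^2H^1}\le C_2\,\eps,\label{rate1}\\
\|w_\eps-w_p\|_{L^\infty L^2}\le C_2\,\eps^{2/3},\qquad
\|w_\eps-w_p\|_{L^2L^2}\le C_2\,\eps^{3/4}.\label{rate2}
\end{gather}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence, uniqueness and the bounds \eqref{bound0}, \eqref{bound1} are obtained in section \ref{sec:summary}. The limit is taken in section \ref{sec:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
See Steps 3 and 4 of section \ref{sec:rates}.
\end{proof}

\begin{rmk}
These statements contain Theorems 1 and 2 of \cite{LT}. There, the bound on $E_1$ and the rates are proved up to a time $T^{**}\le T^*$ that depends also on $E_1(0)$. Here $T^{**}=T^*$, and the bound on $E_1$ is linear in $1+E_1(0)$. The bounds on $(\sigma_p,v_p,w_p)$ assumed in \cite[Theorem 2]{LT} follow from \eqref{bound0}. The integral of $D_1$ displayed in \cite[Theorem 1]{LT} is controlled by \eqref{bound1} and the Cauchy--Schwarz inequality.
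\end{rmk}

\section{Uniform-in-$\eps$ estimates}\label{sec:uniform}

Throughout this section $\eps$ is fixed, and so is the number
\[
\lambda:=\frac1{1+E_1(0)},
\]
computed from the data \eqref{data}. No implicit constant depends on $\eps$ or $\lambda$.

\subsection{A weighted norm}

For smooth functions of space and time define, at each time,
\[
\langle f,h\rangle:=\int\bigl(\Lambda f\,\Lambda h+\lambda^2\,\dt f\,\dt h\bigr),\qquad
|f|_k^2:=\langle\Lambda^kf,f\rangle=\|f\|_{H^{k+2}}^2+\lambda^2\|\dt f\|_{H^k}^2 .
\]
One computes with this bracket as with the $L^2$ inner product: spatial derivatives can be integrated by parts, and $\frac d{dt}|f|_k^2=2\langle\Lambda^kf,\dt f\rangle$. Also $|f|_{k+1}^2=|f|_k^2+|\nabla f|_k^2$ and $|f|_2=|\Lambda f|_0$. Comparing definitions term by term, we see that
\begin{equation}\label{EDweighted}
\begin{aligned}
E+\lambda E_1&\simeq|U|_1+|\dt\sigma,q|_0+|\sigma|_2+|w,\dz w|_0,\\
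D+\lambda D_1&\simeq|\dt U|_0+|U|_2+|\dt\sigma,q|_1+|w,\dz w|_1 .
\end{aligned}
\end{equation}
We need two inequalities for these norms. The second is the usual transport estimate in Sobolev spaces (cf.\ \cite{Kato}), with the usual proof.

\begin{prop}\label{prop:calculus}
For smooth functions $f,h$ and a smooth vector field $b$,
\[
|fh|_k\lesssim|f|_k|h|_k\quad(k=0,1),\qquad
\bigl|\langle b\cdot\nabla f,f\rangle\bigr|\lesssim|b|_1|f|_0^2 .
\]
\end{prop}

\begin{proof}
For $k=0$, apply \eqref{sob} with $s=2$ to $fh$, and with $s=0$ to $\dt(fh)=h\,\dt f+f\,\dt h$. The case $k=1$ follows from $\nabla(fh)=h\nabla f+f\nabla h$. Next, integration by parts gives
\[
\langle b\cdot\nabla f,f\rangle=\sum_{A\in\{\Lambda,\,\lambda\dt\}}\int\Bigl([A,b\cdot\nabla]f-\tfrac12(\dv b)Af\Bigr)Af ,
\]
where
\[
[\Lambda,b\cdot\nabla]f=-\Delta b\cdot\nabla f-2\sum_i\partial_ib\cdot\nabla\partial_if,\qquad
[\lambda\dt,b\cdot\nabla]f=\lambda\,\dt b\cdot\nabla f .
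\]
Since $\|\nabla b\|_{L^\infty}+\|\Delta b,\lambda\dt b\|_{H^1}\lesssim|b|_1$, \eqref{sob} bounds both commutators and $(\dv b)Af$ in $L^2$ by a constant times $|b|_1|f|_0$.
\end{proof}

\subsection{Estimates for the vertical velocity}

We work with Galerkin approximations, so that every computation is legitimate and the estimates also yield existence. Let $P$ be the $L^2$-orthogonal projection onto trigonometric polynomials of degree at most $N$. It commutes with derivatives, preserves parity in $z$, is symmetric for $\langle\cdot,\cdot\rangle$, and does not increase $|\cdot|_k$. We look for $(\sigma,U)$ in the range of $P$, satisfying \eqref{SYM} and
\begin{align}
\dt\sigma+\nabla_\eps\cdot U&=-P(U\cdot q),\label{G1}\\
\dt U-\Delta U+q&=-P(u\cdot\nabla U),\label{G2}
\end{align}
with the projection of \eqref{data} as initial value. By \eqref{scaling}, deleting $P$ gives back \eqref{CF}. The system \eqref{G1}--\eqref{G2} is a polynomial ordinary differential equation that preserves \eqref{SYM}. It therefore has a smooth solution, which can be continued as long as it stays bounded.

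Put $\mathcal H:=\dt+\Lambda$ and $g:=\mathcal H\sigma$, and define
\begin{align*}
\mathcal E&:=|U|_1^2+|g|_0^2+|\dt\sigma|_0^2+2|q|_0^2,\qquad K:=\sqrt{1+\mathcal E},\\
\mathcal D&:=|\dt U|_0^2+|U|_2^2+2|\dt\sigma|_1^2+2|q|_1^2 .
\end{align*}

\begin{prop}\label{prop:w}
We have $|w,\dz w|_0\lesssim K^2$ and $|w,\dz w|_1\lesssim K\sqrt{\mathcal D}$. Consequently,
\begin{equation}\label{equiv}
\sqrt{\mathcal E}\lesssim E+\lambda E_1\lesssim K^2,\qquad D+\lambda D_1\lesssim K\sqrt{\mathcal D}.
\end{equation}
\end{prop}

\begin{proof}
Equation \eqref{G1} says that $\dz w=-\dt\sigma-\dvh v-P(U\cdot q)$. As $w$ is odd in $z$, \eqref{poincare} and Proposition \ref{prop:calculus} give
\[
|w|_k\le|\dz w|_k\lesssim|\dt\sigma|_k+|U|_{k+1}+|U|_1|q|_k\qquad(k=0,1).
\]
This is the first assertion. The second follows from \eqref{EDweighted}, because $\Lambda\sigma=g-\dt\sigma$.
\end{proof}

\subsection{The energy inequality}

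\begin{prop}\label{prop:energy}
There is an absolute constant $C_*$ such that
\begin{equation}\label{energy}
\frac d{dt}\mathcal E+\frac12\mathcal D\le C_*(1+\mathcal E)^4 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} a linear identity. From $g=\dt\sigma+\Lambda\sigma$ and $\nabla_\eps(g+\dt\sigma)=2\dt q+\Lambda q$ we get
\begin{align*}
|\mathcal HU|_0^2&=\frac d{dt}|U|_1^2+|\dt U|_0^2+|U|_2^2,\\
2\langle\dt g,\,g+\dt\sigma\rangle&=\frac d{dt}\bigl(|g|_0^2+|\dt\sigma|_0^2\bigr)+2|\dt\sigma|_1^2,\\
-2\langle\nabla_\eps\cdot q,\,g+\dt\sigma\rangle&=2\frac d{dt}|q|_0^2+2|q|_1^2 .
\end{align*}
The sum of these identities is
\begin{equation}\label{identity}
\frac d{dt}\mathcal E+\mathcal D=|\mathcal HU|_0^2+2\langle\dt g-\nabla_\eps\cdot q,\;g+\dt\sigma\rangle .
\end{equation}

\textbf{Step 2:} the wave equation. Write \eqref{G2} as
\begin{equation}\label{heat}
\mathcal HU=U-q-P(u\cdot\nabla U).
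\end{equation}
Apply $\mathcal H$ to \eqref{G1} and insert \eqref{heat}. We have $\nabla_\eps\cdot(u\cdot\nabla U)=\dv(u\cdot\nabla u)$ and
\[
\mathcal H(U\cdot q)=U\cdot\mathcal Hq+(\dt U-\Delta U)\cdot q-2\sum_i\partial_iU\cdot\partial_iq ,
\]
where $U\cdot\mathcal Hq=u\cdot\nabla g$ by \eqref{scaling}. Hence
\begin{equation}\label{wave}
\dt g-\nabla_\eps\cdot q=P(F-u\cdot\nabla g),
\end{equation}
with
\[
F:=u\cdot\nabla\dv u+\sum_{i,j}\partial_iu_j\,\partial_ju_i-(\dt U-\Delta U)\cdot q+2\sum_i\partial_iU\cdot\partial_iq-\dv u .
\]
When \eqref{wave} is inserted in \eqref{identity}, $P$ drops out, since $g+\dt\sigma$ lies in its range.

\textbf{Step 3:} the nonlinearities. By Proposition \ref{prop:w},
\begin{equation}\label{lists}
|u,\,\nabla U,\,\dz w,\,q|_0\lesssim K^2,\qquad
|u,\,\nabla u,\,\nabla\dv u,\,\dt U,\,\Delta U,\,\nabla q|_0\lesssim K\sqrt{\mathcal D}.
\end{equation}
Each quadratic term of $F$ is a product of an entry of the first list and an entry of the second. Indeed, the only first derivative of $u$ missing from the first list is $\nabla_hw$, and in $\sum\partial_iu_j\,\partial_ju_i$ it is multiplied by $\dz v$. So Proposition \ref{prop:calculus} gives $|F|_0\lesssim K^3\sqrt{\mathcal D}$, and
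\[
\bigl|\langle F,\,g+\dt\sigma\rangle\bigr|\lesssim K^4\sqrt{\mathcal D}.
\]
For the transport term we use Proposition \ref{prop:calculus} and $u\cdot\nabla g=\dv(gu)-g\dv u$:
\begin{align*}
\bigl|\langle u\cdot\nabla g,\,g\rangle\bigr|&\lesssim|u|_1|g|_0^2\lesssim K^3\sqrt{\mathcal D},\\
\bigl|\langle u\cdot\nabla g,\,\dt\sigma\rangle\bigr|&\lesssim|g|_0\,|u,\dv u|_0\,|\dt\sigma|_1\lesssim K^3\sqrt{\mathcal D}.
\end{align*}
Finally, \eqref{heat} gives $|\mathcal HU|_0\lesssim|U,q|_0+|u|_0|U|_1\lesssim K^3$. The right-hand side of \eqref{identity} is therefore at most
\[
C\bigl(K^6+K^4\sqrt{\mathcal D}\bigr)\le\tfrac12\mathcal D+C_*K^8 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the uniform estimates}\label{sec:summary}

As $N\to\infty$, the projected data converge in $H^4\times H^3$. By \eqref{G1}, \eqref{G2} and \eqref{sob}, the initial values of $\dt\sigma$, $\dt u$ and $\dt^2\sigma$ then converge in $H^2$, $H^1$ and $L^2$ to those determined by \eqref{CF}. So the initial value of $E+\lambda E_1$ converges to that of the data \eqref{data}, which is at most $M+1$ by the choice of $\lambda$. By \eqref{equiv}, for all large $N$,
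\[
1+\mathcal E(0)\le R:=C(1+M)^2
\]
with an absolute constant $C$. Let $T^*:=(4C_*R^3)^{-1}$. By \eqref{energy}, $\frac d{dt}(1+\mathcal E)^{-3}\ge-3C_*$. Hence $1+\mathcal E\le2R$ for $t\le T^*$, and the Galerkin solution exists on $[0,T^*]$. Integrating \eqref{energy} gives $\int_0^{T^*}\mathcal D\,dt\le10R$. Now \eqref{equiv} yields
\begin{equation}\label{final}
\sup_{0\le t\le T^*}(E+\lambda E_1)^2+\int_0^{T^*}(D+\lambda D_1)^2\,dt\lesssim(1+M)^4 ,
\end{equation}
which is \eqref{bound0} and \eqref{bound1} at once.

It remains to let $N\to\infty$ with $\eps$ fixed. By \eqref{final} and the Aubin--Lions lemma, a subsequence of $(\sigma,u)$ converges in $C([0,T^*];H^2)$. The limit satisfies \eqref{CF}, \eqref{SYM} and \eqref{data}. All derivatives converge in the sense of distributions. Those occurring in $E$ and $E_1$ do so at each fixed time, since the equations express them through $(\sigma,u)(t)$. Thus \eqref{final} passes to the limit by weak lower semicontinuity.

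For uniqueness, let $(\sigma',U')$ be the difference of two solutions in $L^\infty H^3$. Subtract the equations and test with $(\sigma',U')$. The terms containing $\nabla_\eps\sigma'$ and $\nabla_\eps\cdot U'$ cancel, the viscous term has a good sign, and both solutions have bounded gradients. So $\frac d{dt}\|\sigma',U'\|_{L^2}^2\le C'\|\sigma',U'\|_{L^2}^2$, with $C'$ depending on $\eps$ and the two solutions, and the difference vanishes.

\section{Passage to the compressible primitive equations}\label{sec:limit}

By \eqref{bound0}, each quantity listed in Theorem \ref{thm:main} is bounded, uniformly in $\eps$, in the spaces where its weak or weak-$*$ convergence is asserted. These convergences therefore hold along a subsequence, and the limits obey the same bounds and \eqref{SYM}. Since $\dt\sigma_\eps$ and $\dt v_\eps$ are bounded in $L^2H^2$, the Aubin--Lions lemma gives the two strong convergences.

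Each nonlinear term in the first two equations of \eqref{CF} is the product of $u_\eps$, which converges weakly in $L^2L^2$, and $\nabla\sigma_\eps$ or $\nabla v_\eps$, which converge strongly in $L^2L^2$. So these equations pass to the limit. Finally, $\|\dz\sigma_\eps\|_{H^2}\le\eps E\to0$ gives $\dz\sigma_p=0$. This completes the proof of Theorem \ref{thm:main}.

\section{Convergence rates in $\eps$}\label{sec:rates}

In this section the implicit constants may depend on $M$, $M_1$ and $M_2$. Put
\[
\eta:=\overline\sigma-\sigma_p,\qquad\delta v:=v-v_p,\qquad\delta w:=w-w_p .
\]
Then $\sigma-\sigma_p=\eta+\widetilde\sigma$, and $\eta$ does not depend on $z$. By Theorem \ref{thm:main},
\begin{equation}\label{coeff}
\|\sigma,\sigma_p\|_{H^4}+\|v,v_p\|_{H^3}+\|w,\dz w\|_{H^2}\lesssim1\qquad\text{on }[0,T^*].
\end{equation}

\medskip\noindent\textbf{Step 1:} the error equations. Subtracting \eqref{CPE} from \eqref{CF} gives
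\begin{align}
\dt\eta+v\cdot\nabla_h\eta+\delta v\cdot\nabla_h\sigma_p+\dvh\delta v+\dz\delta w&=r,\label{err1}\\
\dt\delta v+u\cdot\nabla\delta v+\delta v\cdot\nabla_hv_p+\delta w\,\dz v_p+\nabla_h\eta-\Delta\delta v&=-\nabla_h\widetilde\sigma,\label{err2}
\end{align}
where $r:=-\dt\widetilde\sigma-u\cdot\nabla\widetilde\sigma$. By \eqref{poincare}, \eqref{bound0} and \eqref{bound1},
\begin{equation}\label{residual}
\|\widetilde\sigma\|_{H^1}+\|r\|_{L^2}\lesssim\|\dz\sigma\|_{H^1}+\|\dz\dt\sigma\|_{L^2}\le\eps(E+E_1)\lesssim\eps .
\end{equation}

\medskip\noindent\textbf{Step 2:} the estimate of $\delta w$. Subtract from \eqref{err1} its vertical average. This removes $\dt\eta$ and shows that $\dz\delta w=\widetilde G$, where
\[
G:=r-v\cdot\nabla_h\eta-\delta v\cdot\nabla_h\sigma_p-\dvh\delta v .
\]
Since $\delta w$ is odd in $z$, \eqref{poincare}, \eqref{sob}, \eqref{coeff} and \eqref{residual} give
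\begin{equation}\label{dw}
\|\delta w\|_{H^{k-1}}\le\|G\|_{H^{k-1}}\lesssim\eps+\|\eta,\delta v\|_{H^k}\qquad(k=0,1).
\end{equation}

\medskip\noindent\textbf{Step 3:} the estimate of $\eta$ and $\delta v$. Test \eqref{err1} with $\eta$ and \eqref{err2} with $\delta v$, and add. We have $\int\eta\,\dz\delta w=0$ and $\int(\eta\dvh\delta v+\delta v\cdot\nabla_h\eta)=0$. Integrate the two transport terms by parts. As $\dvh v$, $\dv u$, $\nabla_h\sigma_p$ and $\nabla_hv_p$ are bounded by \eqref{coeff}, we obtain from \eqref{residual}
\[
\frac12\frac d{dt}\|\eta,\delta v\|_{L^2}^2+\|\nabla\delta v\|_{L^2}^2
\le C\bigl(\eps^2+\|\eta,\delta v\|_{L^2}^2\bigr)-\int\delta w\,\dz v_p\cdot\delta v .
\]
By \eqref{sob} and \eqref{dw} with $k=0$,
\[
\Bigl|\int\delta w\,\dz v_p\cdot\delta v\Bigr|
\lesssim\|\delta w\|_{H^{-1}}\|\dz v_p\|_{H^2}\|\delta v\|_{H^1}
\lesssim\bigl(\eps+\|\eta,\delta v\|_{L^2}\bigr)\|\delta v\|_{H^1}.
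\]
Young's inequality then gives
\[
\frac d{dt}\|\eta,\delta v\|_{L^2}^2+\|\delta v\|_{H^1}^2\lesssim\eps^2+\|\eta,\delta v\|_{L^2}^2 .
\]
Since $\eta(0)$ is the vertical average of $\sigma_{0,\eps}-\sigma_p(0)$, assumption \eqref{WP} and Gr\"onwall's inequality yield
\begin{equation}\label{gronwall}
\|\eta,\delta v\|_{L^\infty L^2}+\|\delta v\|_{L^2H^1}\lesssim\eps .
\end{equation}
Together with \eqref{residual}, this proves \eqref{rate1}.

\medskip\noindent\textbf{Step 4:} interpolation. By \eqref{coeff} and \eqref{gronwall}, uniformly on $[0,T^*]$,
\[
\|\eta\|_{H^1}\le\|\eta\|_{L^2}^{3/4}\|\eta\|_{H^4}^{1/4}\lesssim\eps^{3/4},\qquad
\|\delta v\|_{H^1}\le\|\delta v\|_{L^2}^{2/3}\|\delta v\|_{H^3}^{1/3}\lesssim\eps^{2/3}.
\]
Inserting these bounds in \eqref{dw} with $k=1$ gives the first estimate in \eqref{rate2}. Using $\|\delta v\|_{L^2H^1}\lesssim\eps$ in place of the second bound gives the other. This completes the proof of Theorem \ref{thm:rate}.

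\end{document}
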